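\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{assump}{Standing assumptions}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\ti}{{\underline i}}
\newcommand{\sts}{\mathsf s}
\newcommand{\stt}{\mathsf t}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bz}{\mathbf z}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\End}{End}

\begin{document}
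\title{The simple modules of the orientifold Temperley--Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the graded decomposition numbers of the orientifold Temperley--Lieb (or symplectic blob) algebra in every characteristic other than $2$. In characteristic zero this proves the LLT-style conjecture of Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy, and shows that their graded highest weight category is positively graded. In positive characteristic the correction to their algorithm is given by tilting characters of $\mathrm{SL}_2$. The proof rests on a Schur--Weyl duality for the two-boundary Temperley--Lieb algebra at a root of unity, valid for all boundary parameters.
\end{abstract}
\maketitle

\section{Introduction}

Many solvable lattice models are governed by a Temperley--Lieb algebra, and each non-trivial boundary of the lattice adds one generator to this algebra. One boundary gives the blob algebra of Martin--Saleur \cite{MS}, whose decomposition numbers were found in \cite{MW,CGM} and graded by Plaza \cite{Pla}. Two boundaries give the infinite-dimensional algebra $2\TL_n$ studied by de Gier--Nichols \cite{GN}, and its finite-dimensional quotients, the symplectic blob algebras \cite{MGP}. Much less is known about these. King--Martin--Parker found their blocks over $\mathbb C$, and many decomposition numbers for generic $q$ \cite{KMP}.

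Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy recently identified the symplectic blob algebra with a quotient $\TL_n(\alpha_1,\alpha_2,\vartheta)$ of an orientifold quiver Hecke algebra, and proved that it is graded cellular and quasi-hereditary \cite[Theorem A]{BD}. They conjectured that an LLT-style algorithm computes its graded decomposition numbers over $\mathbb C$ \cite[Conjecture 6.2]{BD}. Their evidence comes from two cases: $q$ is not a root of unity, or the other parameters are not powers of $q$.

We strengthen their theorem by determining all the graded multiplicities in this highest weight category, in every characteristic in which it is defined. The answer needs some notation. Let $p\geq0$ be the characteristic, $e$ the order of $q^2$, and $q_0,q_n$ the boundary parameters. A \textsf{shape} is a triple
\[
\la=(k,r_1,r_2),\qquad k\in n+2\ZZ,\quad r_1\in\{q_0,-q_0^{-1}\},\quad r_2\in\{q_n,-q_n^{-1}\},
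\]
which we abbreviate to $(k,\beta)$ with $\beta=r_1r_2$. The cell modules $\Delta(\la)$ and simple modules $L(\la)$ are indexed by a set $\Lambda_n$, made up of shapes with $0<k\leq n$ and one further symbol $(0,\vartheta)$.

We call $r_a$ \textsf{integral} if $-r_a^2\in q^{2\ZZ}$. Let $d_a$ be the least $d\geq1$ with $q^{2d}\in\{1,-r_a^2\}$, if there is one. The operator $S_a$ on shapes adds $2d_a$ to $k$ and multiplies $r_a$ by $q^{-2d_a}$; note that $S_1$ and $S_2$ commute. Put $\xi(\la)=\beta q^{k-1}$. If $\xi(\la)^2q^{2t}=1$ for some $0<t<e$, put $\la^\uparrow=(k+2t,\beta)$. Any term indexed by an undefined shape, or by a shape with $k>n$, is zero. In the graded Grothendieck group we set
\[
h(\la)=\ell(\la)+v\,\ell(\la^\uparrow),
\]
where $\ell(\la)=[L(\la)]$ with one exception. If $p>0$, $e<\infty$, both $r_a$ are integral and $m=\lfloor (k+d_1+d_2-1)/e\rfloor$ is positive, then
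\begin{equation}\label{ell}
\ell(\la)=\textstyle\sum_{m'\geq m}\tau(m',m)\,[L(k+(m'-m)e,\beta)].
\end{equation}
Here, if $m'=a_sp^s+\dots+a_0$ in base $p$ with $a_s\neq0$, then $\tau(m',m)$ is $1$ when $m$ has the form $a_sp^s\pm a_{s-1}p^{s-1}\pm\dots\pm a_0$, and is $0$ otherwise. Finally, put
\begin{equation}\label{row}
\mathsf R(\la)=\begin{cases}
\sum_{i,j\geq0}v^{i+j}\,h(S_1^iS_2^j\la)&\text{(I) if $r_1$ and $r_2$ are integral,}\\[2pt]
\sum_{i\geq0}v^{2i}\,h(S_1^i\la)&\text{(II) if neither is integral and $\beta^2\in q^{2\ZZ}$,}\\[2pt]
\sum_{i\geq0}v^{i}\,h(S_a^i\la)&\text{(III) if $\beta^2\notin q^{2\ZZ}$,}
\end{cases}
\end{equation}
where in (III) we choose $a$ so that $r_{3-a}$ is not integral. The three cases are exhaustive.

\begin{thmA}
Under the standing assumptions of Section~\ref{cellular}, the following hold for $\TL_n(\alpha_1,\alpha_2,\vartheta)$.
\begin{enumerate}
\item[(i)] We have $[\Delta(\la)]=\mathsf R(\la)$ for every $\la\in\Lambda_n$ other than $(0,\vartheta)$.
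\item[(ii)] Let $\xi_0=\vartheta$ for $n$ odd and $\xi_0=\vartheta q^{-1}$ for $n$ even. Choose a shape $\la_0=(k,\beta)$ with $\xi(\la_0)=\xi_0^{\pm1}$ and with $k\leq0$ maximal. Then, reading $L(\la_0)$ as $L(0,\vartheta)$,
\[
[\Delta(0,\vartheta)]=\mathsf R(k,\beta)+v\,\mathsf R(2-k,\beta^{-1}).
\]
If there is no such shape, then $\Delta(0,\vartheta)$ is simple.
\item[(iii)] If $p=0$, the graded decomposition numbers are the orientifold LLT polynomials, so that \cite[Conjecture 6.2]{BD} holds. The algebra is then graded Morita equivalent to a non-negatively graded algebra with semisimple degree zero part.
\end{enumerate}
\end{thmA}

Unlike those of the blob algebra, these decomposition numbers are unbounded, even over $\mathbb C$ (Example~\ref{eg}). We deduce Theorem A from a construction of simple modules which needs no assumption on the boundary parameters or the characteristic. Below, quantum $\mathfrak{sl}_2$ means Lusztig's form in case (I) and the unrolled restricted form otherwise, and $V$ is its natural module.

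\begin{thmB}
Let $1<e<\infty$, and let $p$, $q_0$, $q_n$ be arbitrary. For each choice of $r_1,r_2$ there are simple modules $M_1,M_2$ for quantum $\mathfrak{sl}_2$, of dimensions $d_1,d_2$, and a surjection
\[
2\TL_n\longrightarrow\End(M_1\otimes V^{\otimes n}\otimes M_2).
\]
Hence the multiplicity space of each indecomposable summand is a simple $2\TL_n$-module. Under the standing assumptions, every $L(k,\beta)$ with $k>0$ arises in this way.
\end{thmB}

\smallskip\noindent{\bf Spin chains with boundaries. }
The action in Theorem B is not new. Daugherty--Ram used it at generic $q$ to produce calibrated modules \cite{DR}. Chernyak--Gainutdinov--Saleur wrote it in terms of the Casimir element, as we do, for Verma modules and their $e$-dimensional analogues over $\mathbb C$. They proved a duality for one non-integral boundary and made conjectures about two boundaries \cite{CGS}; see also \cite{CGJS}. In case (I) the endomorphism algebra is a valenced Temperley--Lieb algebra. Flores--Peltola found generators for such algebras in the semisimple range \cite{FP}, and non-semisimple examples are studied in \cite{LS,Spe}. What we add is surjectivity for two boundaries at a root of unity, and the observation that the four choices of $(r_1,r_2)$ together detect the whole decomposition matrix.

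\smallskip\noindent{\bf Tilting modules and gradings. }
Computing simple modules as tilting multiplicities is a well-established method; see \cite{And} for Temperley--Lieb algebras. Here it gives only ungraded information, and we recover the grading by a reflection principle for weighted paths. The weights on steps are the familiar ones from the one-boundary case \cite{Pla}, and the use of bar-invariance follows Kleshchev--Nash \cite{KN}.

\smallskip\noindent{\bf Structure of the paper. }
Section 2 recalls what we need from \cite{BD}. Section 3 constructs the spin chain and computes its Jucys--Murphy characters. Section 4 proves the duality and derives an ungraded multiplicity formula. Section 5 contains the graded path combinatorics, and Section 6 completes the proofs of Theorems A and B.

\section{Two-boundary algebras and their paths}

Fix $n\geq2$, a field $\Bbbk$ of characteristic $p$, and $q,q_0,q_n\in\Bbbk^\times$ with $q^2\neq1$. Cellular algebras are split, so we may and do take $\Bbbk$ algebraically closed. (For $n=1$ the algebra of Theorem A is semisimple.)

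\subsection{The two-boundary Temperley--Lieb algebra}
Let $H_n$ be the Hecke algebra of type $\widehat C_n$, with generators $T_0,\dots,T_n$ satisfying $(T_i-q_i)(T_i+q_i^{-1})=0$, where $q_i=q$ for $0<i<n$. Put $e_i=T_i-q_i$. The algebra $2\TL_n$ is the quotient of $H_n$ by the relations $e_ie_je_i=e_i$ for $0<i,j<n$ with $|i-j|=1$, and
\begin{equation}\label{tl}
e_1e_0e_1=(q_0q^{-1}+qq_0^{-1})e_1,\qquad e_{n-1}e_ne_{n-1}=(q_nq^{-1}+qq_n^{-1})e_{n-1}.
\end{equation}
The commuting \textsf{Jucys--Murphy elements} are $X_1=T_1^{-1}\cdots T_{n-1}^{-1}T_nT_{n-1}\cdots T_1T_0$ and $X_{j+1}=T_jX_jT_j$. On a finite-dimensional module $N$, let $e_\ti$ be the projection onto their generalised eigenspace with eigenvalues $\ti=(i_1,\dots,i_n)$. We write $\ch N=\sum_\ti\dim(e_\ti N)\,\ti$, and $\ch_vN$ for the graded version. With $\alpha_1=q_0q_n$ and $\alpha_2=-q_0q_n^{-1}$, the four values of $\beta=r_1r_2$ are $\alpha_1^{\pm1},\alpha_2^{\pm1}$.

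\subsection{Orientifold paths}
Let $\la=(k,\beta)$ be a shape or the symbol $(0,\vartheta)$. Choose any integer $b$, the \textsf{bead}, and label each $y\in\ZZ$ by $\zeta_y=\beta q^{y-b}$. We call $y$ a \textsf{wall} if $\zeta_y^2=1$. We call $y$ \textsf{marked} if $y\equiv b\pmod 2$ and $\zeta_y\in\{\alpha_1^{\pm1},\alpha_2^{\pm1}\}$. A \textsf{path} is a sequence $\sts=(y_0,\dots,y_n)$ with $y_0\not\equiv b\pmod2$ and $y_j=y_{j-1}\pm1$. Its residue sequence is given by
\[
\res_j(\sts)=q^j\zeta_{y_{j-1}}^{\pm1}\qquad\text{if }y_j=y_{j-1}\pm1 .
\]
Reflection in a wall preserves walls, marked points and the residues of steps.

For a shape $\la$ put $x=b-1+k$, so that $\zeta_x=\xi(\la)$, and let $\Std(\la)$ be the set of paths with $y_0<b$ and $y_n=x$. For $(0,\vartheta)$ put $x=b$ if $n$ is odd and $x=b-1$ if $n$ is even, so that $\zeta_x=\xi_0$, and let $\Std(0,\vartheta)$ be the set of all paths ending at $x$. The set $\Lambda_n$ consists of $(0,\vartheta)$ and the shapes with $0<k\leq n$, omitting $(2,\alpha_1^{-1})$ and the $(1,\beta)$ with $\beta\neq\alpha_1$.

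For $\la\in\Lambda_n$ these paths are the standard tableaux of \cite[Section 5.1]{BD}. The path $\stt_\la\in\Std(\la)$ starts at $b-1$, oscillates between $b-1$ and $b$ for as long as it can, and then moves right. The region between $\stt_\la$ and $\sts\in\Std(\la)$ is made of \textsf{tiles}; crossing the tile of height $j$ in column $c$ moves $y_j$ between $c-1$ and $c+1$. This tile has degree $-2$ if $c$ is a wall. It has degree $1$ if $j>0$ and $c\pm1$ is a wall, or if $j=0$ and $c$ is marked. Otherwise it has degree $0$. These are the degrees of the corresponding quiver Hecke generators, and $\deg\sts$ is their sum.

\subsection{The graded cellular structure}\label{cellular}
The following assumptions are in force here and in Sections 5 and 6.

\begin{assump}
We have $p\neq2$ and $2<e\leq\infty$. The twelve elements $\alpha_i^{\pm1}q^{j}$ with $j\in\{0,\pm2\}$ are distinct and different from $\pm1$, and $\vartheta\in\Bbbk^\times\setminus\{\pm1,\pm q,\pm q^2,\alpha_i^{\pm1}\}$. If $n$ is even then $\vartheta\neq q^2\alpha_1^{-1}$.
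\end{assump}

Cyclotomic quotients of $H_n$ are isomorphic to cyclotomic quotients of the orientifold quiver Hecke algebra \cite{PW}, \cite[Theorem 4.2]{BD}. The generators of the latter quotients include the $e_\ti$ and a nilpotent element $\mathsf y_1$ commuting with them. The algebra $\TL_n=\TL_n(\alpha_1,\alpha_2,\vartheta)$ is the quotient of the orientifold quiver Hecke algebra by the relations
\begin{equation}\label{rels}
\mathsf y_1e_{\res(\stt_{(0,\vartheta)})}=0,\qquad e_\ti=0\ \text{ unless $\ti=\res(\sts)$ for some $\sts\in\Std(\la)$, $\la\in\Lambda_n$.}
\end{equation}

\begin{thm}[{\cite[Propositions 4.4, 5.11 and Corollary 5.21]{BD}}]\label{source}
The algebra $\TL_n$ is isomorphic to a symplectic blob algebra. It is quasi-hereditary and graded cellular, for an anti-involution fixing each $e_\ti$, and
\[
\ch_v\Delta(\la)=\textstyle\sum_{\sts\in\Std(\la)}v^{\deg\sts}\res(\sts)\qquad(\la\in\Lambda_n).
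\]
The composition factors of the radical of $\Delta(\la)$ have larger $k$ than $\la$. The sequence $\res(\stt_\la)$ occurs once in $\Delta(\la)$, and otherwise only in cell modules with smaller $k$.
\end{thm}

\begin{rmk}
The condition $\vartheta\neq q^2\alpha_1^{-1}$ is absent from \cite{BD}, but Theorem~\ref{source} needs it. If it fails for $n=2$, the one-dimensional module with residues $(\alpha_1^{-1},q^2\alpha_1^{-1})$ satisfies \eqref{rels} and is killed by every $e_{\res(\stt_\la)}$. The proof of \cite[Proposition 5.18]{BD} also appeals to $\vartheta\notin\{q^2\alpha_i^{\pm1},\pm q^{-1}\}$. We use only the statement of Theorem~\ref{source}, so nothing below changes if these conditions are added.
\end{rmk}

\begin{lem}\label{basic}
{\rm(a)} The characters $\ch_vL(\la)$ are invariant under $v\mapsto v^{-1}$ (\textsf{bar-invariant}). They are linearly independent, and remain so at $v=1$.

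{\rm(b)} A finite-dimensional $H_n$-module $N$ with $\ch N\leq\ch\Delta(\la)$ coefficientwise is a $\TL_n$-module.
\end{lem}

\begin{proof}
The simple modules of a graded cellular algebra are self-dual \cite{HM}, and independence follows from the last two assertions of Theorem~\ref{source}. In (b), the space $e_{\res(\stt_{(0,\vartheta)})}N$ has dimension at most one and $\mathsf y_1$ is nilpotent, so \eqref{rels} holds on $N$.
\end{proof}

\section{The two-boundary spin chain}

\subsection{The action}
Put $\eta=q-q^{-1}$. Let $U$ be generated by $E,F,K^{\pm1}$ with $KE=q^2EK$, $KF=q^{-2}FK$ and $[E,F]=(K-K^{-1})/\eta$, and with coproduct
\[
E\mapsto E\otimes1+K\otimes E,\qquad F\mapsto F\otimes K^{-1}+1\otimes F,\qquad K\mapsto K\otimes K.
\]
The Casimir element is $C=\eta^2FE+qK+q^{-1}K^{-1}$. Our $U$-modules carry a $\ZZ$-grading by \textsf{level}, which $E$ raises by $2$ and $F$ lowers by $2$. It is unrelated to the grading on $\TL_n$.

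The module $V$ has basis $v_\pm$ in levels $\pm1$, with $Kv_\pm=q^{\pm1}v_\pm$, $Ev_-=v_+$ and $Fv_+=v_-$. Define $\cup\colon\Bbbk\to V\otimes V$ and $\cap\colon V\otimes V\to\Bbbk$ by
\[
\cup(1)=v_+\otimes v_--q\,v_-\otimes v_+,\quad \cap(v_+\otimes v_-)=-q^{-1},\quad\cap(v_-\otimes v_+)=1,\quad\cap(v_\pm\otimes v_\pm)=0.
\]
These are $U$-linear and satisfy the zigzag relations, and $\cap\cup=-q-q^{-1}$.

For $u\in\Bbbk^\times$, the Verma module $\widetilde M(u)$ has basis $F^jm$ in level $-2j$ for $j\geq0$, with $Km=q^{-1}um$ and
\begin{equation}\label{verma}
EF^jm=\eta^{-2}(q^j-q^{-j})(uq^{-j}-u^{-1}q^j)\,F^{j-1}m .
\end{equation}
The element $C$ acts on it by $\gamma=u+u^{-1}$. Consider $Y=(C-q^{-1}\gamma)/\eta$ acting on $\widetilde M(u)\otimes V$ and on $V\otimes\widetilde M(u)$. In the basis $v_+,v_-$ it is, respectively,
\begin{equation}\label{Y}
\begin{pmatrix}qK&\eta q^{-1}FK\\ \eta E&\gamma-q^{-1}K\end{pmatrix}
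\qquad\text{and}\qquad
\begin{pmatrix}\gamma-q^{-1}K^{-1}&\eta F\\ \eta qK^{-1}E&qK^{-1}\end{pmatrix},
\end{equation}
and in both cases $Y^2=\gamma Y-1$.

Given $r_1,r_2$, choose $u_a$ with $u_a^2=-r_a^2$, and put $\widetilde M_a=\widetilde M(u_a)$ and $\widetilde\VV=\widetilde M_1\otimes V^{\otimes n}\otimes\widetilde M_2$. Let $T_0$ act as $(r_1/u_1)Y$ on the first two factors, and $T_n$ as $(r_2/u_2)Y$ on the last two. For $0<i<n$, let $e_i$ act as $\cup\cap$ on the $i$th and $(i+1)$th copies of $V$.

\begin{prop}[cf.\ \cite{DR,CGS}]\label{action}
This defines a level-preserving action of $2\TL_n$ on $\widetilde\VV$ commuting with $U$. Up to isomorphism, the $2\TL_n$-module $\widetilde\VV_k$ in level $k$ does not depend on the signs of $u_1,u_2$.
\end{prop}

\begin{proof}
Put $Q=q_0-q_0^{-1}$. We have $(r_1/u_1)^2=-1$ and $(r_1/u_1)(u_1+u_1^{-1})=Q$, so $T_0^2=QT_0+1$. By \eqref{Y},
\begin{equation}\label{trace}
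(1\otimes\cap)(Y\otimes1)(1\otimes\cup)=-q^{-1}\cdot qK-q(\gamma-q^{-1}K)=-q\gamma .
\end{equation}
Thus $e_1T_0e_1=-qQe_1$, which is the first relation of \eqref{tl}. It also gives
\[
T_0T_1T_0T_1-T_1T_0T_1T_0=(T_0e_1T_0e_1-e_1T_0e_1T_0)+q(T_0^2e_1-e_1T_0^2)=0.
\]
The right-hand boundary is checked in the same way, and the remaining relations are the usual ones on $V^{\otimes n}$. By \eqref{Y}, negating $u_1$ leaves $T_0$ unchanged, while negating $u_2$ conjugates $T_n$ by $F^jm\mapsto(-1)^jF^jm$.
\end{proof}

\subsection{Jucys--Murphy characters}
For a shape $\la=(k,r_1,r_2)$ we define, in the Grothendieck group of finite-dimensional $2\TL_n$-modules,
\[
\mathsf d(\la)=[\widetilde\VV_k]-[\widetilde\VV_{k+2}].
\]

\begin{lem}\label{JM}
{\rm(a)} We have $\ch\mathsf d(\la)=\sum_{\sts\in\Std(\la)}\res(\sts)$.

{\rm(b)} The action $C_j$ of $C$ on $\widetilde M_1\otimes V^{\otimes j}$ lies in the algebra generated by $T_0,\dots,T_{j-1}$. The mirror statement holds for $V^{\otimes j}\otimes\widetilde M_2$.
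\end{lem}

\begin{proof}
Put $Y_j=(C_j-q^{-1}C_{j-1})/\eta$. For (b) it suffices to prove $Y_{j+1}=q^{-1}T_jY_jT_j$. Part (a) says that the determinants of $1-\sum_jz_jX_j$ on $\widetilde\VV_k$ and on $\widetilde\VV_{k+2}$ have ratio $\prod_\sts(1-\sum_jz_j\res_j(\sts))$. Both are Laurent polynomial identities in $q,u_1,u_2$ over $\ZZ[\sqrt{-1}]$, so we may take these to be generic complex numbers.

We may then use the braiding on highest weight modules, chosen so that on $V\otimes V$ it is $q^{-1/2}T_i$. The module $\widetilde M(u)\otimes V$ is the direct sum of Verma modules with parameters $uq^{\pm1}$. On these the double braiding acts by $q^{-1}u^{\pm1}$, and $Y$ acts by $u^{\pm1}$. Hence $q^{-1}Y_j$ is the double braiding of the $j$th copy of $V$ with everything to its left. This proves (b), and shows that $T_0$ and $T_n$ are multiples of double braidings.

Now braid $\widetilde M_2$ past $V^{\otimes n}$, to identify $\widetilde\VV$ with $\widetilde M_1\otimes\widetilde M_2\otimes V^{\otimes n}$. Then $X_j$ becomes a multiple of the double braiding of the $j$th copy of $V$ with everything to its left (see \cite[Section 2.1]{BD}). The product $\widetilde M_1\otimes\widetilde M_2$ is a sum of Verma modules with top levels $0,-2,-4,\dots$. Adding the copies of $V$ one at a time, we decompose $\widetilde\VV$ into Verma modules indexed by the paths with $y_0<b$. Position $y$ corresponds to top level $y-b+1$ and to parameter $u_1u_2q^{y-b}$, and $u_1u_2=\pm\beta$. So $X_j$ acts on the summand indexed by $\sts$ as a fixed multiple of $\res_j(\sts)$. The multiple is $1$, because $X_j$ acts on $m\otimes v_+^{\otimes n}\otimes m$ by $\beta q^{2j-2}$. Finally, $\mathsf d(\la)$ counts the summands of top level $k$.
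\end{proof}

\subsection{Finite boundaries}
Let $e<\infty$, and take $u_a=q^{d_a}$ whenever $r_a$ is integral. The coefficient in \eqref{verma} first vanishes at $j=d_a$. So $F^{d_a}m$ generates a copy of $\widetilde M(u_aq^{-2d_a})$, with top level $-2d_a$, and the quotient $M_a$ is simple of dimension $d_a$. Put
\[
\VV=M_1\otimes V^{\otimes n}\otimes M_2,\qquad \mathsf h(\la)=[\VV_k]-[\VV_{k+2}].
\]
Multiplying both $u_a$ and $r_a$ by $q^{-2d_a}$ changes neither $r_a/u_a$ nor $u_a+u_a^{-1}$. Hence $2\TL_n$ acts on $\VV$, and the two exact sequences give $\mathsf h(\la)=\mathsf d(\la)-\mathsf d(S_1\la)-\mathsf d(S_2\la)+\mathsf d(S_1S_2\la)$. All these classes vanish for $k>n$, so
\begin{equation}\label{bgg}
\mathsf d(\la)=\textstyle\sum_{i,j\geq0}\mathsf h(S_1^iS_2^j\la).
\end{equation}

\section{Schur--Weyl duality at a root of unity}

In this section $1<e<\infty$, and there is no other restriction on the parameters.

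\subsection{Two tensor categories}\label{cats}
We regard $M_1$, $M_2$ and $V$ as objects of a rigid monoidal category $\cU$, chosen as follows.

\smallskip\noindent{\bf Both $r_a$ integral. }
Here $\cU$ consists of the finite-dimensional type $1$ modules for Lusztig's divided power algebra. We use the following facts \cite{Don,DPS,STWZ}. Morphisms between tensor powers of $V$ are spanned by Temperley--Lieb diagrams. Tensor products of tilting modules are tilting. The module $M_a$ is the simple Weyl module of highest weight $d_a-1<e$, and so is tilting. The indecomposable tilting module $\mathsf T(j)$ is the summand of $V^{\otimes j}$ containing $v_+^{\otimes j}$.

Let $\mathsf w_x$ be the Weyl character of dimension $x$. For $m\geq1$ put $\mathsf c_{me}=\mathsf w_{me}$, and $\mathsf c_{me+t}=\mathsf w_{me+t}+\mathsf w_{me-t}$ for $0<t<e$. The character of $\mathsf T(x-1)$ is $\mathsf w_x$ if $x<e$. If $x=m'e+t$ with $m'\geq1$ and $0\leq t<e$, then by Donkin's formula it is
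\begin{equation}\label{donkin}
\mathsf c_x\ \text{ if $p=0$},\qquad\textstyle\sum_m\tau(m',m)\,\mathsf c_{me+t}\ \text{ if $p>0$}.
\end{equation}

\smallskip\noindent{\bf Some $r_a$ not integral. }
Here $\cU$ consists of the finite-dimensional $U$-modules graded by level on which $K$ is diagonalisable and $E^e=F^e=0$. Its standard objects are the baby Verma modules $Z(u)=\widetilde M(u)/F^e\widetilde M(u)$, with levels shifted. Projective objects form a tensor ideal, are filtered by baby Verma modules, and satisfy BGG reciprocity. (See \cite{CGP} over $\mathbb C$. The usual proof \cite{HN} uses only the triangular decomposition and is valid over $\Bbbk$.)

By \eqref{verma}, $Z(u)$ is simple unless $u^2=q^{2t}$ with $0<t<e$. In that case it has two composition factors, whose top levels differ by $2t$. So reciprocity shows that $M_a=Z(u_a)$ is projective when $r_a$ is not integral. Therefore $\VV$ is projective. A baby Verma factor $Z_k$ of $\VV$ with top level $k$ has $u^2=\xi(k,\beta)^2$. Reciprocity now shows that an indecomposable summand of $\VV$ is determined by its top level. It also shows that $Z_k$ occurs once in the indecomposable projective of top level $k$, once in that of top level $k'$ if $(k,\beta)^\uparrow=(k',\beta)$, and in no other.

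\subsection{Diagrammatic morphisms}
A morphism between objects $M_1\otimes V^{\otimes l}\otimes M_2$ is \textsf{diagrammatic} if it is a linear combination of composites of $\cup$, $\cap$ and the two boundary operators $e_0$, $e_n$, tensored with identities. We use the same word when $M_1$ or $M_2$ is absent. Put
\[
\phi=(1\otimes\cap)(e_0\otimes1)\colon M_1\otimes V^{\otimes2}\to M_1,
\]
and let $\phi_j\colon M_1\otimes V^{\otimes2j}\to M_1$ be its $j$th iterate. Define $\phi'_j\colon V^{\otimes 2j}\otimes M_2\to M_2$ in the mirror fashion.

\begin{lem}\label{words}
Every diagrammatic endomorphism of $\VV$ lies in the image of $2\TL_n$.
\end{lem}

\begin{proof}
We use the diagrams of \cite{GN}. Draw $\phi$ as two strands ending at adjacent points on the left side of a rectangle, and $\phi'_1$ likewise on the right. Since $e_0=(\phi\otimes1)(1\otimes1\otimes\cup)$, each composite has a planar picture with an even number of points on each side. The composite equals $(\phi_i\otimes1\otimes\phi'_j)(1\otimes D\otimes1)$, where $D$ is the ordinary Temperley--Lieb diagram obtained by sliding the side points to the top. So it depends only on the isotopy class of the picture.

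A closed loop can be removed at the cost of a scalar. So can an arc joining adjacent points on one side: use \eqref{trace} if the points belong to the same copy of $\phi$, and the quadratic relation otherwise. We may thus assume that the picture has no loop and no arc from a side to itself. It remains to see that such a picture is exactly the picture of a word in $e_0,\dots,e_n$.

Let $l_0,\dots,l_n$ be vertical lines separating the $n$ top and bottom points, with $l_0$ and $l_n$ the sides. Isotope the picture to meet them minimally. Each $l_i$ is met an even number of times; group these points into consecutive pairs and label each pair by $e_i$. In the strip between $l_{i-1}$ and $l_i$, no segment has both ends on the same line. So either the strip contains just one vertical segment, or the top point is joined to the first point on one line, the bottom point to the last point on one line, and the other points are matched in order. In the latter case the segments link the pairs into a chain whose labels alternate between $e_{i-1}$ and $e_i$. Merging these chains one strip at a time gives a total order on all the pairs, and this is the required word.
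\end{proof}

The next two lemmas have mirror images for $M_2$, with the same proofs.

\begin{lem}\label{split}
For $N,N'\in\cU$, every morphism $M_1\otimes N\to M_1\otimes N'$ has the form $\sum_j(\phi_j\otimes1)(1\otimes g_j)$ for some morphisms $g_j\colon N\to V^{\otimes2j}\otimes N'$.
\end{lem}

\begin{proof}
Let $M_1^\vee\otimes-$ be right adjoint to $M_1\otimes-$, and let $\hat\phi_j\colon V^{\otimes2j}\to M_1^\vee\otimes M_1$ correspond to $\phi_j$. By adjunction it suffices to show that $\bigoplus_j\hat\phi_j$ has a right inverse. Identify $M_1^\vee\otimes M_1$ with the space of linear maps on $M_1$, so that $\hat\phi_j(w)=\phi_j(-\otimes w)$. By \eqref{Y}, $\hat\phi_1(v_+\otimes v_+)$ and $\hat\phi_1(v_-\otimes v_-)$ are non-zero multiples of $E$ and $FK$.

\smallskip\noindent{\bf Case 1: $r_1$ is not integral. }
The image of $\bigoplus_j\hat\phi_j$ is an algebra containing $E$ and $FK$. These operators are non-zero between any two adjacent levels of $M_1$, so they generate all matrix units. The map is therefore surjective, and it splits because its target is projective.

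\smallskip\noindent{\bf Case 2: $r_1$ is integral. }
It is enough to split the map over Lusztig's algebra, since a splitting can be restricted. The module $M_1^\vee\otimes M_1$ is tilting with character $\sum_{0\leq j<d_1}\mathsf w_{2j+1}$. So it is a direct sum of modules $\mathsf T(2j)$ for distinct $j<d_1$, and it has a single line of highest weight vectors of each weight $2j$. The vector $\hat\phi_j(v_+^{\otimes2j})$ is a non-zero multiple of $E^j\neq0$, so it spans this line. Hence, for each summand $\mathsf T(2j)$, the composite
\[
\mathsf T(2j)\hookrightarrow V^{\otimes2j}\xrightarrow{\ \hat\phi_j\ }M_1^\vee\otimes M_1\twoheadrightarrow\mathsf T(2j)
\]
is non-zero on the highest weight line. It is not nilpotent, so it is invertible. The summands are pairwise non-isomorphic indecomposables, so the resulting map $\bigoplus\mathsf T(2j)\to M_1^\vee\otimes M_1$ is an isomorphism.
\end{proof}

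Over $\mathbb C$, the next lemma is a form of the one-boundary duality of \cite{CGS}.

\begin{lem}\label{oneb}
If $r_1$ is not integral, every morphism $M_1\otimes V^{\otimes l}\to M_1\otimes V^{\otimes l'}$ is diagrammatic.
\end{lem}

\begin{proof}
By bending strands we may take $l=0$. For $u^2\notin q^{2\ZZ}$, the module $Z(u)\otimes V$ is the direct sum of the simple modules $Z(uq^{\pm1})$, with top level shifted by $\pm1$, and $C$ has different eigenvalues on the two. So $M_1\otimes V^{\otimes l'}$ is a sum of simple modules indexed by sign sequences. The morphisms from $M_1$ have as a basis the inclusions $f_\sigma$ of the summands for which $\sigma$ has sum zero.

We induct on $l'$. A non-empty such $\sigma$ has opposite signs in some positions $j+1,j+2$. Delete these to obtain $\sigma'$. Let $Z\subset M_1\otimes V^{\otimes j}$ and $Z'\subset Z\otimes V$ be the summands given by the first $j$ and $j+1$ signs of $\sigma$, and let $\pi\colon Z\otimes V\to Z'$ be the projection. The map $\iota=(\pi\otimes1)(1\otimes\cup)\colon Z\to Z'\otimes V$ is adjoint to $\pi$, so it is non-zero. It therefore identifies $Z$ with the summand given by the first $j+2$ signs, and $(\iota\otimes1)f_{\sigma'}$ is a non-zero multiple of $f_\sigma$. Now $\pi$ is the restriction of a polynomial in $C_{j+1}$, which is diagrammatic by Lemma~\ref{JM}(b). Hence so is $f_\sigma$.
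\end{proof}

\begin{thm}\label{SW}
The map $2\TL_n\to\End_\cU(\VV)$ is surjective.
\end{thm}

\begin{proof}
By Lemmas~\ref{words} and \ref{split}, it suffices to show that every morphism $V^{\otimes n}\otimes M_2\to V^{\otimes(2j+n)}\otimes M_2$ is diagrammatic. If $r_2$ is not integral, this is the mirror of Lemma~\ref{oneb}. If both $r_a$ are integral, the mirror of Lemma~\ref{split} reduces us to morphisms between tensor powers of $V$ over Lusztig's algebra, and these are diagrammatic. If only $r_2$ is integral, exchange the roles of the two sides.
\end{proof}

\subsection{Ungraded multiplicities}
For $\la=(k,r_1,r_2)$, let $\mathsf L(\la)$ be the multiplicity space of the indecomposable summand $Q_k$ of $\VV$ with top level $k$, or zero if there is none. The non-zero $\mathsf L(\la)$ are the simple $\End_\cU(\VV)$-modules, so by Theorem~\ref{SW} they are simple $2\TL_n$-modules. Define polynomials $f_{\la\mu}(v)$ by expanding \eqref{row} formally as $\mathsf R(\la)=\sum_\mu f_{\la\mu}(v)[L(\mu)]$.

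\begin{prop}\label{ungraded}
Let $\la$ be a shape, with $k+d_1+d_2-1>0$ in case {\rm(I)}. Then $\mathsf d(\la)=\sum_\mu f_{\la\mu}(1)[\mathsf L(\mu)]$.
\end{prop}

\begin{proof}
A composition multiplicity is the rank of a primitive idempotent, so
\[
[\VV_k]=\textstyle\sum_{k'}\dim(Q_{k'})_k\,[\mathsf L(k',r_1,r_2)].
\]
Let $\bar h(\la)$ denote $h(\la)$ with $v=1$ and with $\mathsf L$ in place of $L$.

In case (I), level $k$ is weight $x-1$, where $x=k+d_1+d_2-1>0$. So the coefficient of $[\mathsf L(k',r_1,r_2)]$ in $\mathsf h(\la)$ is the coefficient of $\mathsf w_x$ in the character of $Q_{k'}$. By \eqref{donkin} this gives $\mathsf h(\la)=\bar h(\la)$. The operators $S_a$ increase $x$, so \eqref{bgg} gives the result.

In the other cases, Section~\ref{cats} gives $[\VV_k]=\sum_{i=0}^{e-1}\bar h(k+2i,\beta)$. Suppose that $r_2$ is not integral, the other possibility being symmetric. Then $S_2$ simply adds $2e$ to $k$, so $\mathsf h(\la)=\bar h(\la)-\bar h(S_2\la)$. The sum over $j$ in \eqref{bgg} telescopes, leaving $\sum_i\bar h(S_1^i\la)$.
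\end{proof}

\section{A reflection principle for graded paths}

We return to the standing assumptions, and suppose that $e<\infty$. We shall show that the graded characters of cell modules satisfy \eqref{row} for \emph{some} bar-invariant characters in place of the simple ones.

\subsection{Degrees of steps}
An \textsf{alcove} is a component of the complement of the walls in $\mathbb R$. Given an alcove $\mathfrak a$, we give a step degree $1$ if it leaves a wall towards $\mathfrak a$, degree $-1$ if it arrives at a wall from the side away from $\mathfrak a$, and degree $0$ otherwise. Let $\deg_{\mathfrak a}\sts$ be the sum of these degrees. Let $g(s)$ be the number of marked points minus the number of walls lying weakly between $s$ and $b-\frac12$. By the standing assumptions, neither $b-1$ nor $b$ is a wall.

\begin{lem}\label{steps}
Let $\la\in\Lambda_n$ and let $\mathfrak a$ contain $b$. Then $\deg\sts=\deg_{\mathfrak a}\sts+g(y_0)$ for all $\sts\in\Std(\la)$.
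\end{lem}

\begin{proof}
Both sides vanish on $\stt_\la$. We add the tiles of $\sts$ one at a time. A tile in column $c$ moves a vertex $y_j$ from the side of $c$ facing $b-\frac12$ to the other side.

Suppose $j>0$. If $c$ is a wall, the degrees of the two adjacent steps change from $1,0$ to $0,-1$. If the old vertex is a wall, they change from $-1,0$ to $0,0$. If the new vertex is a wall, they change from $0,0$ to $0,1$.

Suppose $j=0$. If $c$ is a wall, then $\deg_{\mathfrak a}$ and $g$ each fall by one. If $c$ is marked, then $g$ rises by one. If the new vertex is a wall, then $\deg_{\mathfrak a}$ rises by one and $g$ falls by one.

There are no other changes, and in each case the total change is the degree of the tile.
\end{proof}

Suppose that there are walls, and choose $b$ so that they are the points of $e\ZZ$. Consider the free $\ZZ[v^{\pm1}]$-module on symbols $\pt y$ for $y\in\ZZ$. Starting points $s$ of paths are always understood to satisfy $s\not\equiv b\pmod 2$. For a fixed endpoint $x$ we define linear maps
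\[
P^i\pt s=\textstyle\sum_{\sts\colon s\to x}v^{\deg_{\mathfrak a}\sts}\res(\sts),\qquad\mathfrak a=(ie,(i+1)e).
\]
We write $P^{-\infty}$ for the stable value as $i\to-\infty$. For $s,x>0$, we write $P^+\pt s$ for the part of $P^0\pt s$ coming from paths that avoid $0$.

\begin{lem}\label{reflect}
Let $c=ie<x$ and $t>0$. Then
\begin{gather}
P^{i}\pt{c-t}=P^{i-1}\pt{c-t},\qquad P^i\pt c=vP^{i-1}\pt c,\label{ra}\\
P^i\big(\pt{c+t}-v\pt{c-t}\big)=P^{i-1}\big(\pt{c+t}-v^{-1}\pt{c-t}\big),\label{rb}
\end{gather}
and each side of \eqref{rb} is the contribution of the paths from $c+t$ that avoid $c$.
\end{lem}

\begin{proof}
The two degree functions agree on steps that do not touch $c$, and reflection in $c$ interchanges them. Cut each path that meets $c$ at its first and last visits. Reflecting the middle piece preserves residues, so the middle pieces contribute equally to $P^i$ and $P^{i-1}$. Reflecting the first piece matches the paths from $c+t$ that meet $c$ with all the paths from $c-t$.

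It remains to compare the first arrival at $c$ and the last departure from it. In $P^i$ and $P^{i-1}$ respectively, an arrival from the left has degrees $-1$ and $0$, an arrival from the right has degrees $0$ and $-1$, and the last departure (to the right) has degrees $1$ and $0$. All the claims follow.
\end{proof}

\subsection{Bar-invariance}
If $y$ is not a wall, let $y^\downarrow$ and $y^\uparrow$ be its reflections in the nearest walls to its left and right, and put $\bc_y=\pt y+v\pt{y^\downarrow}$. If $y$ is a wall, put $\bc_y=\pt y$ and leave $y^\uparrow$ undefined. Let $\bc^+_y$ be $\bc_y$ for $y\geq e$, be $\pt y$ for $0<y<e$, and be $0$ for $y\leq0$. For $c=ie<x$ and $0<t<e$, Lemma~\ref{reflect} gives
\begin{equation}\label{rc}
P^i\big(\pt{c+t}+v^{-1}\pt{c-t}\big)=P^{i-1}\bc_{c+t},\qquad P^i\big(v^{-1}\pt c\big)=P^{i-1}\bc_c .
\end{equation}

\begin{lem}\label{bar}
Let $\bz$ be a finite sum of vectors $\bc_s$ with $s<b$. There are bar-invariant formal characters $\chi_y$, zero for $y\geq b+n$, such that $P^{-\infty}\bz=\chi_x+v\chi_{x^\uparrow}$ for every endpoint $x$. The same holds for $\bc_s^+$ and $P^+$, with $x>0$.
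\end{lem}

\begin{proof}
Fix a residue sequence $\ti$. Let $\Theta_j$ send $\pt y$ to $\sum v^{\deg}\pt{y\pm1}$, summed over the possible $j$th steps from $y$ with residue $i_j$, where degrees are taken for an alcove far to the left. The coefficient of $\ti$ in $P^{-\infty}\bz$ is the coefficient of $\pt x$ in $\Theta_n\cdots\Theta_1\bz$.

The possible $j$th steps with residue $i_j$ form at most one orbit under the group generated by reflections in the walls. If this orbit contains no step from $y$, then $\Theta_j\bc_y=0$. If it contains a step $y\to y\pm1$ touching no wall, then $\Theta_j\bc_y=\bc_{y\pm1}$. The remaining possibilities, for $c$ a wall, are
\[
\Theta_j\bc_c=\bc_{c+1},\qquad\Theta_j\bc_{c+1}=(v+v^{-1})\bc_c,\qquad\Theta_j\bc_{c-1}=\bc_c+\bc_{c-2e}.
\]
Hence $\Theta_n\cdots\Theta_1\bz=\sum_y\chi_y(\ti)\bc_y$ with bar-invariant coefficients, and we take $\chi_y=\sum_\ti\chi_y(\ti)\,\ti$. If we discard the steps that arrive at $0$, the same rules hold for the vectors $\bc^+_y$.
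\end{proof}

\subsection{The graded character identity}
Call a shape \textsf{admissible} if the interval $[x,b)$ contains no wall and no marked point. This is automatic for $k>0$, when the interval is empty. For admissible $\la$, and $\mathfrak a$ containing $b$, put
\[
\delta(\la)=\textstyle\sum_{\sts\in\Std(\la)}v^{\deg_{\mathfrak a}\sts+g(y_0)}\res(\sts).
\]
By Lemma~\ref{steps} this is $\ch_v\Delta(\la)$ when $\la\in\Lambda_n$.

Each marked point $b'\leq b$ is the bead of an admissible shape with the same labels $\zeta_y$ and the same endpoint $x$. We write $\delta[b']$ for the value of $\delta$ on this shape. For example, $\delta(S_a\la)=\delta[b-2d_a]$. By \eqref{ra},
\begin{equation}\label{tail}
\text{for $b'<b$, the paths starting to the left of $b'$ contribute $v^{g(b')}\delta[b']$ to $\delta[b]$.}
\end{equation}

\begin{prop}\label{graded}
There are bar-invariant formal characters $\chi(\mu)$, zero when $\mu$ has $k>n$, such that $\delta(\la)=\sum_\mu f_{\la\mu}(v)\chi(\mu)$ for every admissible $\la$.
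\end{prop}

\begin{proof}
The substitution \eqref{ell} is unitriangular over $\ZZ$. So, inverting the sums in \eqref{row}, it suffices to find bar-invariant characters $\chi'(\mu)$, zero for $k>n$, such that
\begin{equation}\label{want}
\chi'(\la)+v\chi'(\la^\uparrow)=\begin{cases}
\delta(\la)-v\delta(S_1\la)-v\delta(S_2\la)+v^2\delta(S_1S_2\la)&\text{(I)}\\
\delta(\la)-v^2\delta(S_1\la)&\text{(II)}\\
\delta(\la)-v\delta(S_a\la)&\text{(III)}
\end{cases}
\end{equation}
for admissible $\la$. When there are walls, $\la^\uparrow$ has bead $b$ and endpoint $x^\uparrow$. By Lemma~\ref{bar}, it is then enough to write the right-hand side as $P^+\bz$ or $P^{-\infty}\bz$, for a suitable $\bz$ depending only on $\beta$.

\smallskip\noindent{\bf Case (I). }
Put $A=d_1+d_2$, $B=|d_1-d_2|$ and $A'=\min(A,2e-A)$, and take $b=A$. The walls are then $e\ZZ$, and the marked points are $\pm A,\pm B$ modulo $2e$. These four classes are distinct by the standing assumptions, so $0<B<A'<e$. The right-hand side of \eqref{want} is
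\[
(\delta[A]-v\delta[B])-v\,(\delta[-B]-v\delta[-A]).
\]
By \eqref{tail}, the two brackets are the contributions to $\delta[A]$ and $\delta[-B]$ of the paths starting in $(B,A)$ and $(-A,-B)$ respectively. Put
\[
\bz=\textstyle\sum_{B<s<A'}\bc^+_s+\sum_{e\leq s<A}\bc_s^+ .
\]
For $B<s<A$, the coefficient of $\pt s$ in $\bz$ is $v$ if $A'<s<e$, and is $1$ otherwise.

If $A<e$, the first bracket is $P^0\bz$ by definition. If $A>e$, it is $P^1(\sum_{B<s<A}v^{g(s)}\pt s)$, where $g(s)=-1$ for $A'<s\leq e$ and $g(s)=0$ otherwise. Here $x>e$ by admissibility, so \eqref{ra} and \eqref{rc} with $c=e$ show that this is again $P^0\bz$.

For the bead $-B$ and $B<s<A$, we have $g(-s)=1$ if $A'<s<e$, and $g(-s)=0$ otherwise. So the second bracket is $P^{-1}\bz'$, where $\bz'$ is the reflection of $\bz$ in $0$. As $x>0$, Lemma~\ref{reflect} with $c=0$ gives $P^0\bz-vP^{-1}\bz'=P^+\bz$, as required.

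\smallskip\noindent{\bf Case (II). }
Choose $0<b<e$ so that the walls are $e\ZZ$. As neither $r_a$ is integral, the marked points are just $\pm b$ modulo $2e$. For $j\geq0$, let $J_j$ be the interval between consecutive marked points that contains $-je$; it is symmetric about this wall. For $s\in J_j$ we have $g(s)=0$ if $s>-je$, and $g(s)=-1$ otherwise. Put
\[
\mathbf u_j=\textstyle\sum_{s\in J_j}v^{g(s)}\pt s,\qquad \bz_j=\sum_{s\in J_j,\ s\geq-je}\bc_s,\qquad\pi_j=P^0\mathbf u_j .
\]
Then $\delta(\la)=\sum_{j\geq0}\pi_j$, and $\delta(S_1\la)=\sum_{j\geq2}\pi_j$ by \eqref{tail}. Since $x>0$, \eqref{ra} gives $\pi_j=P^{-i}\mathbf u_j$ for $0\leq i\leq j$, and then \eqref{rc} gives $\pi_j=P^{-j-1}\bz_j$. For $i>j$, the reflection of $\bz_j$ in $-ie$ is $v\mathbf u_{2i-j}$, so \eqref{rb} gives
\[
P^{-i-1}\bz_j-P^{-i}\bz_j=(v^{-1}-v)\,v\,\pi_{2i-j}.
\]
Summing over $i>j$ yields $P^{-\infty}\bz_j=\pi_j+(1-v^2)(\pi_{j+2}+\pi_{j+4}+\cdots)$. Therefore $P^{-\infty}(\bz_0+\bz_1)=\delta(\la)-v^2\delta(S_1\la)$.

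\smallskip\noindent{\bf Case (III). }
There are no walls, $\la^\uparrow$ is undefined, and $b-2d_a$ is the first marked point to the left of $b$. By \eqref{tail}, $\delta(\la)-v\delta(S_a\la)$ is concentrated in degree zero, and we take it as $\chi'(\la)$.
\end{proof}

\section{The graded decomposition matrices}

\subsection{Proof of the main theorems}
If $\la_0$ does not exist, then there is no marked point for $(0,\vartheta)$; note that its endpoint $x$ is never marked, as $\vartheta\neq\alpha_i^{\pm1}$. No residue sequence of $\Delta(0,\vartheta)$ then begins with any $\alpha_i^{\pm1}$. But $\res(\stt_\mu)$ does so for every other $\mu\in\Lambda_n$, and it occurs in $L(\mu)$. So $\Delta(0,\vartheta)$ is simple, and we ignore this row below. In Steps 1--3 we assume that $e<\infty$.

\smallskip\noindent{\bf Step 1: the row $(0,\vartheta)$. }
Let $\la_0=(k,\beta)$ and $\la_0^*=(2-k,\beta^{-1})$. Reversing the line and inverting its labels preserves residues, walls and marked points. So we may draw $(0,\vartheta)$ and $\la_0$ on the same line, with the same endpoint $x$. The bead $b_0=x+1-k$ of $\la_0$ is then a marked point nearest to $x$. The point $x$ is not a wall. Nor is there a wall between $x$ and $b_0$, since reflecting $b_0$ in it would give a nearer marked point. Thus $\la_0$ is admissible. Dividing the paths according to the side of $b_0$ on which they start, Lemma~\ref{steps} gives
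\begin{equation}\label{theta}
\ch_v\Delta(0,\vartheta)=\delta(\la_0)+v\,\delta(\la_0^*).
\end{equation}

The operators $S_a$ and the shifts in \eqref{ell} preserve $\xi$, and $\uparrow$ inverts it. So each shape $\mu\neq\la_0$ occurring in $\mathsf R(\la_0)+v\mathsf R(\la_0^*)$ has $\xi(\mu)=\xi_0^{\pm1}$ and has larger $k$ than $\la_0$. By the choice of $\la_0$, it has $k>0$. It is not of the form $(1,\beta')$, since $\vartheta\neq\alpha_i^{\pm1}$. It is not $(2,\alpha_1^{-1})$, since $\vartheta\notin\{\alpha_1,q^2\alpha_1^{-1}\}$ for even $n$. Hence $\mu\in\Lambda_n$, or else $\mu$ has $k>n$. The same is clear for the shapes occurring in any other row.

We can therefore write the formulae of Theorem A(i) and (ii) as $\sum_{\mu\in\Lambda_n}D'_{\la\mu}(v)[L(\mu)]$ for $\la\in\Lambda_n$. The matrix $D'$ is unitriangular with respect to $k$. By inspection, its entries lie in $\mathbb N[v]$ and have constant term at most $1$. Put $\mathsf L(0,\vartheta)=\mathsf L(\la_0)$ and $\chi(0,\vartheta)=\chi(\la_0)$. Admissible shapes satisfy the hypothesis of Proposition~\ref{ungraded}. So Lemma~\ref{JM}(a), Propositions~\ref{ungraded} and \ref{graded}, and \eqref{theta} give
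\begin{equation}\label{both}
\ch\Delta(\la)=\textstyle\sum_\mu D'_{\la\mu}(1)\ch\mathsf L(\mu),\qquad\ch_v\Delta(\la)=\sum_\mu D'_{\la\mu}(v)\chi(\mu).
\end{equation}

\smallskip\noindent{\bf Step 2: the ungraded matrix. }
Let $D(v)$ be the graded decomposition matrix. By \eqref{both} and Lemma~\ref{basic}, each $\mathsf L(\mu)$ is a $\TL_n$-module, simple or zero, and the first identity of \eqref{both} holds in the Grothendieck group. Suppose inductively that $\mathsf L(\mu)\cong L(\mu)$ whenever $\mu$ has larger $k$ than $\la$. Since $L(\la)$ occurs in $\Delta(\la)$, it must be $\mathsf L(\la)$. Hence $D(1)=D'(1)$. Together with Theorem~\ref{SW}, this proves Theorem B.

\smallskip\noindent{\bf Step 3: the grading. }
Suppose inductively that $\chi(\mu)=\ch_vL(\mu)$ whenever $\mu$ has larger $k$ than $\la$. Then \eqref{both} gives
\[
\textstyle\sum_{\mu\neq\la}(D_{\la\mu}-D'_{\la\mu})\ch_vL(\mu)=\chi(\la)-\ch_vL(\la).
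\]
The right-hand side is bar-invariant. By Lemma~\ref{basic}(a), so is each difference $D_{\la\mu}-D'_{\la\mu}$. This difference vanishes at $v=1$, so it equals $\sum_{j>0}c_j(v^j+v^{-j}-2)$ for some integers $c_j$. Now $c_j$ is the coefficient of $v^{-j}$ in $D_{\la\mu}$, so $c_j\geq0$. The constant term of $D_{\la\mu}$ is non-negative and at most $1-2\sum_jc_j$. Hence every $c_j$ is zero, and $\chi(\la)=\ch_vL(\la)$. This proves that $D=D'$.

\smallskip\noindent{\bf Step 4: the case $e=\infty$. }
Let $\Gamma\subset\Bbbk^\times$ be generated by $-1,q,q_0,q_n,\vartheta$. It is the product of a finite group and a free abelian group. Map the free factor through $\ZZ$ to the roots of unity of a large prime order. In this way we obtain a homomorphism from $\Gamma$ to the roots of unity in $\Bbbk$ which fixes the torsion and is injective on any prescribed finite set.

The standing assumptions, the quiver Hecke presentation of $\TL_n$, its cellular basis, and the choice of $\la_0$ depend on finitely many equalities and inequalities in $\Gamma$. So do the operators $S_a$ and $\uparrow$ on the finitely many shapes involved, once we discard shapes with $k>n$. Moreover, when $e$ is infinite or sufficiently large, all three cases of \eqref{row} read $\sum_{i,j}v^{i+j}h(S_1^iS_2^j\la)$ with $\ell(\mu)=[L(\mu)]$. We may therefore replace the parameters by their images without changing $D$ or $D'$. This completes the proof of (i) and (ii).

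\smallskip\noindent{\bf Step 5: the LLT polynomials. }
The matrix $(\dim_ve_{\res(\stt_\mu)}\Delta(\la))_{\la,\mu}$ factorises uniquely as $NA$, where $N$ and $A$ are unitriangular, $A$ is bar-invariant, and the off-diagonal entries of $N$ lie in $v\ZZ[v]$. The orientifold LLT polynomials are by definition the entries of $N$ \cite[Section 6.1]{BD}. The same matrix is the product of $D$ and the bar-invariant unitriangular matrix $(\dim_ve_{\res(\stt_\mu)}L(\la))_{\la,\mu}$.

If $p=0$ then $\ell(\mu)=[L(\mu)]$ for all $\mu$, so the off-diagonal entries of $D$ lie in $v\mathbb N[v]$. Hence $D=N$. The graded Cartan matrix is $D^{\mathrm t}D$ \cite{HM}, which has entries in $\mathbb N[v]$ and is the identity modulo $v$. This proves (iii). \qed

\subsection{Examples}
Step 5 also gives $D=N$ in characteristic $p>2$ whenever \eqref{ell} is trivial. This happens if $e=\infty$, if one of $\alpha_1\alpha_2^{\pm1}$ lies outside $q^{2\ZZ}$, or if $n\leq(p-1)e$ (which forces $m'\leq p$).

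\begin{eg}
Let $e=\infty$, $\alpha_1=q^4$, $\alpha_2=q^8$ and $n=18$. The shape $(2,\alpha_2)$ has $d_1=6$ and $d_2=2$, so
\[
[\Delta(2,\alpha_2)]=[L(2,\alpha_2)]+v[L(6,\alpha_1)]+v[L(14,\alpha_1^{-1})]+v^2[L(18,\alpha_2^{-1})].
\]
This agrees with \cite[Example 6.6]{BD}.
\end{eg}

\begin{eg}\label{eg}
In case (I) with $e<\infty$, both $S_1^2$ and $S_2^2$ simply add $2e$ to $k$. So for $p=0$ and $k+2es\leq n$, the graded multiplicity of $L(k+2es,\beta)$ in $\Delta(k,\beta)$ is $(s+1)v^{2s}$.

For instance, let $q$ have order $24$, and let $\alpha_1=q^9$, $\alpha_2=q^3$ and $n=64$. The shape $(40,\alpha_1)$ has $d_1=6$ and $d_2=3$, and in characteristic zero
\[
[\Delta(40,\alpha_1)]=[L(40,\alpha_1)]+v[L(46,\alpha_2)]+v[L(52,\alpha_2^{-1})]+v^2[L(58,\alpha_1^{-1})]+2v^2[L(64,\alpha_1)].
\]
In characteristic $5$ we have $\tau(6,4)=1$, and the last coefficient becomes $1+2v^2$. So the LLT algorithm does not give the decomposition numbers in every characteristic.
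\end{eg}

\end{document}
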